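\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2cm,2cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbf{V}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\VRel}{\V\text{-}\mathbf{Rel}}
\newcommand{\VCat}{\V\text{-}\mathbf{Cat}}
\newcommand{\TVCat}{(\mT,\V)\text{-}\mathbf{Cat}}
\newcommand{\rel}{\nrightarrow}
\newcommand{\ea}{\hat{a}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\wA}{\widetilde{A}_e}

\title{Monadicity over $(\mT,\V)$-categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
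For a symmetric monoidal closed category $\V$ and a monad $\mT$ on sets, laxly extended to $\V$-relations, Chikhladze, Clementino and Hofmann showed that the $\mT$-algebras in $\VCat$ are 2-monadic over $(\mT,\V)$-categories, and that the monad is of Kock-Z\"oberlein type. We give a short and complete proof. Monadicity comes from a lemma on retracts, and the Kock-Z\"oberlein property from a single inserter. Neither argument uses a formula for the left adjoint, so both apply whenever a left adjoint exists.

\smallskip
\noindent\emph{Mathematics Subject Classification}: 18C15, 18C20, 18D20, 18N15.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof of the theorem of Chikhladze, Clementino and Hofmann \cite{CCH} which identifies the $\mT$-algebras in $\VCat$ with the algebras of a Kock-Z\"oberlein (KZ) monad on $(\mT,\V)$-categories. That theorem has two sources.

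One of them is topological. An ordered compact Hausdorff space in the sense of Nachbin \cite{Nac50} carries a second topology, formed by its open down-sets. The stably compact spaces obtained in this way are the algebras of a KZ monad, by work of Simmons \cite{Sim82} and of Escard\'o and Flagg \cite{EF99}. A version enriched in a quantale is studied by Hofmann in \cite{Hof14}.

The other one is the passage from a strict monoidal category to its underlying multicategory. Leinster \cite{Lei98} described the resulting monadic adjunction for cartesian monads. Hermida \cite{Her00,Her01} established the KZ property and recognised the pseudo-algebras as the representable multicategories.

In the setting of Clementino and Tholen \cite{CT03}, both constructions are instances of one 2-functor
\[K:(\VCat)^\mT\longrightarrow\TVCat.\]
The result of \cite{CCH} consists of three statements (Theorems 5.4, 6.1 and 7.2 there):
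\begin{enumerate}[(I)]
\item $K$ has a left 2-adjoint $M$, with $M(X,a)=(TX,\,Ta\,m_X^\circ,\,m_X)$;
\item the induced 2-monad $\mS$ on $\TVCat$ is a KZ monad;
\item the comparison 2-functors $\wK:(\VCat)^\mT\rightleftarrows(\TVCat)^\mS:\wA$ form an adjoint 2-equivalence.
\end{enumerate}
In \cite{CCH}, (III) is deduced from (II). An algebra structure is left adjoint to the unit, and an adjunction in $\TVCat$ induces an isomorphism of hom-objects. For the latter fact, one of the two required identities takes ten pasting diagrams \cite[Proposition 3.2]{CCH}. This isomorphism is then combined with the formula for $M$ to give an isomorphism of algebras, whose verification is left to the reader. Chikhladze \cite{Chi13,Chi15} extends this theory to equipments by means of lax monads in a tricategory.

We prove (III) without the KZ property and without any adjunction inside $\TVCat$. An $\mS$-algebra $X$ is a retract of $KMX$. The retraction transports to $X$ the universal arrows of $KMX$, and composition with these arrows inverts the comparison functor (Lemma \ref{lem:retract}). For (II) we use one inserter, which also supplies the two-dimensional half of (I). The formula for $M$ is thus needed only to know that the ordinary functor $K$ has a left adjoint. Statements (I)--(III) are Theorems \ref{th:M}, \ref{th:KZ} and \ref{th:rep} below; no lemma of \cite{CCH} is used.

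The hypotheses for (I) are those of \cite{CCH}, with one of them made explicit. The construction of $M$ there uses the inverse of a 2-cell $\kappa_{Ta,m_X^\circ}$, and Example \ref{ex} shows that its invertibility has to be assumed. For (II) and (III) any left adjoint will do, and if $\V$ is a quantale there always is one.

Several ideas are borrowed. Treating a lax extension as a monad acting on cells with many inputs is due to Cruttwell and Shulman \cite{CS10}, universal arrows are Hermida's, and split coequalizers are used as in Beck's theorem. Deriving lax idempotency from a limit with strict projections goes back to \cite{BKP89} and \cite{LS12}, and is turned into a general criterion by Bourke \cite{Bou25}. The algebra structure on our inserter is the one of Lack \cite{Lac05}.

\section{Basic assumptions}

We work over a \emph{locally small, complete and cocomplete symmetric monoidal closed category $\V$}, with unit $I$, and omit coherence isomorphisms. A $\V$-relation $r:X\rel Y$ is a family of objects $r(x,y)$ of $\V$. With the composition $(sr)(x,z)=\sum_y r(x,y)\otimes s(y,z)$ these form the bicategory $\VRel$. A map $f$ is regarded as a $\V$-relation, left adjoint to its transpose $f^\circ$, and we identify $sf$ with $s(f-,-)$.

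Given $\V$-relations $r_j:X_{j-1}\rel X_j$ and $s$, a \emph{cell} $\theta:(r_1,\dots,r_n)\to s$ \emph{over} $(f,g)$ is a family of morphisms
\[r_1(x_0,x_1)\otimes\dots\otimes r_n(x_{n-1},x_n)\longrightarrow s(fx_0,gx_n).\]
The maps $f,g$ are its \emph{legs}. For $n=0$ this is a family $I\to s(fx,gx)$, and the cell is called \emph{nullary}. A cell amounts to a 2-cell $g\,r_n\cdots r_1\to sf$, or equally to its \emph{mate} $r_n\cdots r_1f^\circ\to g^\circ s$.

Cells $\phi_j$ into $r_j$ whose adjacent legs agree can be substituted into $\theta$. The result is written $\theta(\phi_1,\dots,\phi_n)$, or $\theta\phi$ if $n=1$. A nullary cell $\sigma$ can be reindexed along a map $k$, giving $\sigma k$. Substitution is associative, has identities $1=1_r$, and reindexes nullary cells along the adjacent leg: for instance $\theta(\sigma,1)\phi=\theta(\sigma k,\phi)$ if $\phi$ has left leg $k$. Note that a cell into $sf$ over $(k,l)$ is the same as a cell into $s$ over $(fk,l)$.

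Let \emph{$\mT=(T,e,m)$ be a monad on $\Set$ with a lax extension to $\VRel$}, as in \cite[Section 2]{CCH}. Thus $T$ is a lax functor on $\VRel$, with comparisons $\kappa_{s,r}:Ts\,Tr\to T(sr)$, which extends the given functor on maps and their adjunctions $f\dashv f^\circ$. For a map $f$ the 2-cell $\kappa_{s,f}$ is invertible, its inverse being obtained from $\kappa_{sf,f^\circ}$ by adjunction. Moreover $e$ and $m$ are oplax transformations satisfying the monad laws, with structure 2-cells $\alpha_r:e\,r\to Tr\,e$ and $\beta_r:m\,T^2r\to Tr\,m$ which are identities on maps.

We read $\alpha_r$ and $\beta_r$ as cells $e=e_r:r\to Tr$ over $(e,e)$ and $m=m_r:T^2r\to Tr$ over $(m,m)$. For $\theta$ as above, let $T\theta:(Tr_1,\dots,Tr_n)\to Ts$ be the cell over $(Tf,Tg)$ given by
\[Tg\,Tr_n\cdots Tr_1\xrightarrow{\ \kappa\ }T(g\,r_n\cdots r_1)\longrightarrow T(sf)\xrightarrow{\ \kappa^{-1}\ }Ts\,Tf,\]
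where the middle arrow is the image of $\theta$. The axioms of a lax extension then read:
\begin{gather}
T\bigl(\theta(\phi_1,\dots,\phi_n)\bigr)=T\theta\,(T\phi_1,\dots,T\phi_n),\qquad T(\sigma k)=T\sigma\,Tk,\qquad T1=1;\tag{lax}\label{eq:lax}\\
e\,\theta=T\theta\,e,\qquad m\,T^2\theta=T\theta\,m;\tag{nat}\label{eq:nat}\\
m\,e=1=m\,Te,\qquad m\,m=m\,Tm.\tag{mon}\label{eq:mon}
\end{gather}
Here $T$ applies only to the symbol following it. An $e$ or $m$ on the right is substituted into every input, or reindexes the cell if there is no input. Rule \eqref{eq:lax} is the naturality and associativity of $\kappa$, by which the inner occurrences of $\kappa$ and $\kappa^{-1}$ cancel. Rule \eqref{eq:nat} is the compatibility of $\alpha$ and $\beta$ with 2-cells and with $\kappa$, and \eqref{eq:mon} consists of the monad laws. We use these rules without further mention.

\section{$(\mT,\V)$-categories}

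We recall the 2-category $\TVCat$ in this notation. Juxtaposition always binds more tightly than the operations $*$ and $\cdot$ introduced below.
\begin{enumerate}[--]
\item A \emph{$(\mT,\V)$-category} $X=(X,a)$ is a $\V$-relation $a:TX\rel X$ with a nullary cell $\eta$ into $a$ over $(e,1)$ and a cell $\mu:(Ta,a)\to a$ over $(m,1)$. Writing $\Phi*\psi=\mu(\Phi,\psi)$, the axioms are
\begin{equation}\tag{cat}\label{eq:cat}
T\eta*1=1=e*\eta,\qquad T\mu*1=m*\mu.
\end{equation}
\item A \emph{$(\mT,\V)$-functor} $(X,a)\to(Y,b)$ is a map $f$ with a cell $a\to b$ over $(Tf,f)$, also called $f$, such that $f\eta=\eta f$ and $f\mu=Tf*f$.
\item A \emph{transformation} $f\Rightarrow g$ is a nullary cell $\sigma$ into $b$ over $(ef,g)$ with $ef*\sigma=T\sigma*g$. (In \cite{CCH} the common value is called $\zeta$, and $\sigma=\zeta\eta$ is called $\zeta_0$.) The identity on $f$ is $\eta f$, the vertical composite is $e\sigma*\tau$, and whiskering is substitution and reindexing.
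\end{enumerate}

For the identity monad this is $\VCat$. In a $\V$-category $(Z,c)$ we write $\phi\cdot\psi$ instead of $\phi*\psi$, so that composition is in diagrammatic order. We write $i$ for the unit and for all its reindexings. A $\V$-natural transformation $p\Rightarrow p'$ is thus a nullary cell $\sigma$ with $p\cdot\sigma=\sigma\cdot p'$.

For a $(\mT,\V)$-category $(X,a)$, let $\nu:ae\to a$ be the cell over $(e,1)$ with identity components. The underlying $\V$-category $A_eX=(X,ae)$ is defined by
\[\nu i=\eta,\qquad \nu(\phi\cdot\psi)=e\nu\phi*\nu\psi.\]
Its axioms arise from \eqref{eq:cat} by substituting $\nu$ and $(ee\nu,e\nu,\nu)$. With $\nu\,A_ef=f\nu$ and $\nu\,A_e\sigma=\sigma$ we have the 2-functor $A_e:\TVCat\to\VCat$ of \cite{CT03}.

\section{The monad $\mT$ on $\VCat$}

By \eqref{eq:lax}, $T$ preserves the equations defining $\V$-categories, $\V$-functors and their transformations. By \eqref{eq:nat}, the cells $e_c$ and $m_c$ are $\V$-functors, 2-natural in $(Z,c)$. So, by \eqref{eq:mon}, $\mT$ is a 2-monad on $\VCat$. Let $U:(\VCat)^\mT\to\VCat$ be the forgetful 2-functor from its strict algebras.

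An \emph{algebra} $(Z,c,h)$ is a $\V$-functor $h:(TZ,Tc)\to(Z,c)$ with $he=1$ and $hm=h\,Th$; we use the letter $h$ for all algebras. A \emph{homomorphism} is a $\V$-functor $p$ with $ph=h\,Tp$. A 2-cell between homomorphisms is a $\V$-natural $\sigma$ with $\sigma h=h\,T\sigma$.

For a cell $\phi$ into $c$, or a map $\phi$ into $Z$, put
\[\phi^\sharp=h\,T\phi.\]
The definitions give at once, for every homomorphism $p$,
\begin{equation}\tag{$\sharp$}\label{eq:sharp}
\begin{gathered}
i^\sharp=i,\qquad(\phi\cdot\psi)^\sharp=\phi^\sharp\cdot\psi^\sharp,\qquad \phi^\sharp e=\phi,\qquad\phi^{\sharp\sharp}=\phi^\sharp m,\\
(\phi\theta)^\sharp=\phi^\sharp\,T\theta,\qquad(p\phi)^\sharp=p\phi^\sharp.
\end{gathered}
\end{equation}

\section{The fundamental adjunction}

Let $B=(Z,c,h)$ be an algebra, and let $\rho:ch\to c$ be the cell over $(h,1)$ with identity components. Define $KB=(Z,ch)$ by
\[\rho\eta=i,\qquad\rho\mu=\rho^\sharp\cdot\rho.\]
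The axioms \eqref{eq:cat} may be checked after composing with $\rho$. By \eqref{eq:sharp} they become
\[i\cdot\rho=\rho=\rho\cdot i,\qquad(\rho^\sharp m\cdot\rho^\sharp)\cdot\rho=\rho^\sharp m\cdot(\rho^\sharp\cdot\rho),\]
and so they hold. In the same way, a $(\mT,\V)$-functor $f:(X,a)\to KB$ is a map $f$ with a cell $\dot f=\rho f:a\to c$ over $(f^\sharp,f)$ such that
\begin{equation}\tag{fun}\label{eq:fun}
\dot f\eta=i,\qquad\dot f\mu=\dot f^\sharp\cdot\dot f.
\end{equation}
A transformation $f\Rightarrow g$ between such functors is a nullary cell $\sigma$ into $c$ over $(f,g)$ such that
\begin{equation}\tag{tr}\label{eq:tr}
\dot f\cdot\sigma=\sigma^\sharp\cdot\dot g,
\end{equation}
and vertical composition is given by $\cdot$.

For a homomorphism $p$, the cell $p\rho$ satisfies \eqref{eq:fun}; this defines $Kp$ by $\rho\,Kp=p\rho$. A 2-cell $\sigma:p\Rightarrow p'$ satisfies \eqref{eq:tr}, because $p\rho\cdot\sigma=\sigma h\cdot p'\rho=\sigma^\sharp\cdot p'\rho$. Thus $K$ is a 2-functor. Since $che=c$, $\rho\nu=1$ and $\rho(e\nu*\nu)=1\cdot1$, we have
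\[A_eK=U.\]

The \emph{universal arrows} of $KB$ form the nullary cell $\omega$ into $ch$ over $(1_{TZ},h)$ given by $\rho\omega=i$.

\begin{lemma}\label{lem:omega}
In $KB$ one has
\[\text{\rm(a) } 1=e\omega*\nu\rho,\qquad\text{\rm(b) }\omega e=\eta,\qquad\text{\rm(c) }\omega m=T\omega*\omega\,Th,\qquad\text{\rm(d) }T\nu*\omega=e\omega*\nu h.\]
Moreover $Kp\,\omega=\omega\,Tp$ for every homomorphism $p$.
\end{lemma}

\begin{proof}
In each equation the two sides have the same legs. Since $\rho(\Phi*\psi)=\rho^\sharp\Phi\cdot\rho\psi$, composition with $\rho$ sends both sides to $\rho$, $i$, $i$, $h$ and $i$, respectively.
\end{proof}

To construct the left adjoint we use the following condition, \emph{which is needed only up to Theorem \ref{th:M}}.
\begin{enumerate}
\item[(E)] The mate $\hat\beta_r:T^2r\,m^\circ\to m^\circ\,Tr$ of $m_r$ is invertible for every $\V$-relation $r$, and $\kappa_{Ta,m^\circ}$ is invertible for every $(\mT,\V)$-category $(X,a)$.
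\end{enumerate}
The first half is the standing assumption of \cite[Section 5]{CCH}. The second half is used there in the definition of the algebra structure $\varphi_{\ea}$.

A \emph{row} is a list $\theta=(\theta_1,\dots,\theta_n)$, $n\geq1$, of cells $\theta_j:r_j\to s_j$ over $(f_{j-1},f_j)$. Pasting their mates gives $\bar\theta:r_n\cdots r_1f_0^\circ\to f_n^\circ s_n\cdots s_1$. Call $\theta$ \emph{exact} if $\bar\theta$ is invertible. A row of exact cells is exact. If a row $\chi$ with first leg $k$ is composed with $\theta$, then
\[\overline{\chi\theta}=(f_n^\circ\bar\chi)\circ(\bar\theta k^\circ).\]
In particular, exact rows compose.

\begin{lemma}\label{lem:exact}
Let $\theta$ be a row whose last leg $f_n$ is an identity.
\begin{enumerate}[\em (1)]
\item If $\theta$ is exact, then $\Phi\mapsto\Phi\theta$ is a bijection from the cells $(s_1,\dots,s_n)\to t$ over $(k,l)$ to the cells $(r_1,\dots,r_n)\to t$ over $(kf_0,l)$.
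\item The same is true, for the first leg $k$ of $\chi$, if $\chi$ and $\chi\theta$ are exact.
\item If $\theta$ and $\chi\theta$ are exact, so is $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
On mates, $\Phi\mapsto\Phi\theta$ is precomposition with $\bar\theta k^\circ$. Now apply two-out-of-three to the equation $\overline{\chi\theta}=\bar\chi\circ(\bar\theta k^\circ)$.
\end{proof}

For a $(\mT,\V)$-category $(X,a)$ put $\ea=Ta\,m^\circ$, and let $\iota:Ta\to\ea$ be the cell over $(m,1)$ whose mate is the identity. The mate of $T\iota$ is $\kappa_{Ta,m^\circ}$. So (E) says that all the cells $m_r$ and $T\iota$ are exact. By Lemma \ref{lem:exact}(1), the equations
\[i=\iota\,T\eta,\qquad\iota m\cdot\iota=\iota\,T\mu,\qquad h\,T\iota=\iota m\]
define a unit, a composition $(\ea,\ea)\to\ea$ over $(1,1)$, and a cell $h:T\ea\to\ea$ over $(m,m)$. These are the data of $M(X,a)$ in \cite{CCH}.

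\begin{lemma}\label{lem:MX}
Under {\rm(E)}, $MX=(TX,\ea,h)$ is an algebra.
\end{lemma}

\begin{proof}
The unit laws can be tested on the exact cell $\iota$, and associativity on the exact row $(\iota mm,\iota m,\iota)$. They follow from \eqref{eq:cat}:
\begin{align*}
(i\cdot1)\iota&=\iota m\,T^2\eta\cdot\iota=\iota\,T(T\eta*1)=\iota,\\
(1\cdot i)\iota&=\iota m\,Te\cdot\iota\,T\eta=\iota\,T(e*\eta)=\iota,\\
(\iota mm\cdot\iota m)\cdot\iota&=\iota m\,T^2\mu\cdot\iota=\iota\,T(T\mu*1)=\iota\,T(m*\mu)=\iota m\,Tm\cdot\iota\,T\mu=\iota mm\cdot(\iota m\cdot\iota).
\end{align*}
Next, $h\,Ti=\iota m\,T^2\eta=im$. Also $he\iota=\iota me=\iota$, whence $he=1$.

By Lemma \ref{lem:exact}(3), $h$ is exact. Hence so are $hm$ and $hm\,T^2\iota=\iota mm$. As $h\,Th\,T^2\iota=\iota m\,Tm=\iota mm$ too, Lemma \ref{lem:exact}(2) gives $hm=h\,Th$.

Finally, let $\theta=(T(\iota m),T\iota)$. The rows $(h,h)$ and $(h,h)\theta=(\iota mm,\iota m)$ are exact, and
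\[h\,T(1\cdot1)\,\theta=h\,T(\iota\,T\mu)=\iota m\,T^2\mu=\iota mm\cdot\iota m=(h\cdot h)\theta.\]
By Lemma \ref{lem:exact}(2), $h$ preserves composition.
\end{proof}

\begin{theorem}\label{th:M}
Under {\rm(E)}, the ordinary functor $K$ has a left adjoint with values $MX$.
\end{theorem}

\begin{proof}
Define $u:X\to KMX$ by the map $e$ and the cell $\dot u=\iota e$. Then $\dot u^\sharp=\iota m\,Te=\iota$. Condition \eqref{eq:fun} holds, since $\dot u\eta=\iota\,T\eta\,e=i$ and $\dot u\mu=\iota\,T\mu\,e=\iota\cdot\dot u$.

Let $f:X\to KB$ be a $(\mT,\V)$-functor. A homomorphism $p:MX\to B$ with $p\dot u=\dot f$ must be $f^\sharp$ on objects, and must satisfy $p\iota=(p\dot u)^\sharp=\dot f^\sharp$. By Lemma \ref{lem:exact}(1) there is exactly one such cell $p$. For it, \eqref{eq:fun} and \eqref{eq:sharp} give
\begin{gather*}
pi=(\dot f\eta)^\sharp=i,\qquad p(\iota m\cdot\iota)=(\dot f\mu)^\sharp=\dot f^\sharp m\cdot\dot f^\sharp=p\iota m\cdot p\iota,\\
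ph\,T\iota=\dot f^\sharp m=\dot f^{\sharp\sharp}=h\,Tp\,T\iota,\qquad p\dot u=\dot f^\sharp e=\dot f.
\end{gather*}
As $(\iota m,\iota)$ and $T\iota$ are exact, $p$ is a homomorphism, and $Kp\,u=f$.
\end{proof}

The rest of this section concerns the role of (E), and is not needed for (I)--(III).

\begin{prop}\label{prop:quantale}
If $\V$ is a quantale, then $K$ has a left adjoint, whether or not {\rm(E)} holds.
\end{prop}

\begin{proof}
Call $c:TX\rel TX$ admissible if $(TX,c,m)$ is an algebra and $e:X\to K(TX,c,m)$ is a $(\mT,\V)$-functor. Since $T$ is monotone, the meet $c_0$ of all admissible relations is admissible. For every $f:X\to K(W,d,h)$, the relation $d(f^\sharp-,f^\sharp-)$ is admissible by \eqref{eq:sharp}, hence lies above $c_0$. So $f^\sharp$ is a homomorphism on $(TX,c_0,m)$, and it is the only one extending $f$.
\end{proof}

\begin{example}\label{ex}
The first half of (E) does not suffice for Lemma \ref{lem:MX}. Let $\V$ be the frame $\{\bot,v,w,v\vee w,\top\}$, with $v\wedge w=\bot$ and $\otimes=\wedge$. Let $R$ be its double negation, which sends $v\vee w$ to $\top$ and fixes the other elements. Take $TX=G\times X$ for the multiplicative monoid $G=\{0,1\}$, and let $Tr((g,x),(g',y))$ be $R(r(x,y))$ if $g=g'$, and $\bot$ otherwise. As $R$ is a closure operator preserving $\bot$ and finite meets, this is a lax extension. Every $\hat\beta_r$ is invertible because $RR=R$.

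On $X=\{x,y\}$ put
\[a((1,x),x)=a((1,y),y)=\top,\qquad a((1,x),y)=v,\qquad a((0,x),y)=w,\]
with all other values $\bot$. This is a $(\mT,\V)$-category, since $R$ fixes the values of $a$ and every composite other than $\bot$ involves an identity. But $\ea((0,x),(0,y))=v\vee w$, whereas $T\ea((1,0,x),(1,0,y))=\top$. So $m$ is not a $\V$-functor $T(TX,\ea)\to(TX,\ea)$.
\end{example}

\section{The induced monad on $\TVCat$}

\emph{From here on we assume only that the ordinary functor $K$ has a left adjoint $M$}, with unit $u$ and counit $\varepsilon$. We write $\mS=(S,u,K\varepsilon M)$, with $S=KM$, for the induced monad.

Fix algebras $A=(Z,c,h)$ and $B=(W,d,h)$, a homomorphism $p:A\to B$, and an arbitrary $(\mT,\V)$-functor $g:KA\to KB$. Let $g_0=\dot g\nu$ be the $\V$-functor $A_eg$, and put $\gamma=\dot g\omega$, a nullary cell over $(g^\sharp,gh)$. By \eqref{eq:fun} we have $\dot g(\Phi*\psi)=\dot g^\sharp\Phi\cdot\dot g\psi$. So composing $\dot g$ with the identities (a)--(d) of Lemma \ref{lem:omega} gives
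\[\text{(a$'$) }\dot g=\gamma\cdot g_0\rho,\qquad\text{(b$'$) }\gamma e=i,\qquad\text{(c$'$) }\gamma m=\gamma^\sharp\cdot\gamma\,Th,\qquad\text{(d$'$) }g_0^\sharp\cdot\gamma=\gamma\cdot g_0h.\]
The last three say that $(g_0,\gamma)$ is a lax morphism of algebras.

\begin{lemma}\label{lem:2cells}
A nullary cell $\sigma$ into $d$ over $(p,g)$ is a transformation $Kp\Rightarrow g$ if and only if
\[p\cdot\sigma=\sigma\cdot g_0\qquad\text{and}\qquad\sigma h=\sigma^\sharp\cdot\gamma.\]
In particular, $K$ is locally fully faithful.
\end{lemma}

\begin{proof}
Condition \eqref{eq:tr} reads $p\rho\cdot\sigma=\sigma^\sharp\cdot\dot g$. Substituting $\nu$ and $\omega$ yields the two equations. Conversely, together with (a$'$) they give $p\rho\cdot\sigma=\sigma h\cdot g_0\rho=\sigma^\sharp\cdot\gamma\cdot g_0\rho=\sigma^\sharp\cdot\dot g$. If $g=Kp'$, then $\gamma=i$, and the equations say that $\sigma$ is a 2-cell $p\Rightarrow p'$ of $(\VCat)^\mT$.
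\end{proof}

The next result says that $Kp$ is a left Kan extension along the unit; compare \cite{MW12}.

\begin{prop}\label{prop:kan}
If $A=MX$ and $u=u_X$, then $\sigma\mapsto\sigma u$ is a bijection from the transformations $Kp\Rightarrow g$ to the transformations $Kp\,u\Rightarrow gu$.
\end{prop}

\begin{proof}
Let $P$ be the inserter of $p$ and $g_0$ in $\VCat$. Its objects are the pairs $(z,t)$ with $z\in Z$ and $t:I\to d(pz,gz)$. The hom-object from $(z,t)$ to $(z',t')$ is the equalizer of $p\cdot t'$ and $t\cdot g_0:c(z,z')\to d(pz,gz')$. Thus a map into $P$ is a pair $(k,\sigma)$, with $k$ a map into $Z$ and $\sigma$ a nullary cell over $(pk,gk)$. A cell into $P$ with legs $(k,\sigma)$ and $(l,\tau)$ is a cell $\phi$ into $c$ over $(k,l)$ such that
\begin{equation}\tag{ins}\label{eq:ins}
p\phi\cdot\tau=\sigma\cdot g_0\phi.
\end{equation}
This condition holds for $i$ and is stable under $\cdot$, so $P$ is a $\V$-category. The projection $\pi:P\to A$ is monic on hom-objects. Hence an equation between cells into $P$ with the same legs can be checked in $A$.

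We make $P$ an algebra. The operation
\[(k,\sigma)^\sharp:=(k^\sharp,\ \sigma^\sharp\cdot\gamma\,Tk)\]
commutes with reindexing, so it is induced by a map $h:TP\to P$ on objects. This map satisfies $he=1$ by (b$'$). It satisfies $h\,Th=hm$ by (c$'$), since the second component of $(k,\sigma)^{\sharp\sharp}$ is
\[\sigma^{\sharp\sharp}\cdot(\gamma^\sharp\cdot\gamma\,Th)\,T^2k=\sigma^\sharp m\cdot\gamma m\,T^2k=(\sigma^\sharp\cdot\gamma\,Tk)m.\]
If $\phi$ satisfies \eqref{eq:ins}, then $\phi^\sharp$ does so for the legs $(k,\sigma)^\sharp$ and $(l,\tau)^\sharp$, by (d$'$):
\[p\phi^\sharp\cdot\tau^\sharp\cdot\gamma\,Tl=\sigma^\sharp\cdot(g_0^\sharp\cdot\gamma)\,T\phi=\sigma^\sharp\cdot\gamma\,Tk\cdot g_0\phi^\sharp.\]
Taking $\phi=\pi$ extends $h$ to a cell with $\pi h=\pi^\sharp$. The remaining algebra equations hold in $A$, so $P$ is an algebra and $\pi$ a homomorphism.

A homomorphism $w:A\to P$ with $\pi w=1$ is a map $(1,\sigma)$ such that $1_c$ satisfies \eqref{eq:ins} and $\sigma h=\sigma^\sharp\cdot\gamma$. By Lemma \ref{lem:2cells}, this is a transformation $\sigma:Kp\Rightarrow g$.

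A $(\mT,\V)$-functor $f:X\to KP$ with $K\pi\,f=u$ is a map $(u,\tau)$ such that $\dot u$ satisfies \eqref{eq:ins} for the legs $(u,\tau)^\sharp$ and $(u,\tau)$. By (a$'$) this means
\[p\dot u\cdot\tau=\tau^\sharp\cdot\gamma\,Tu\cdot g_0\dot u=\tau^\sharp\cdot\dot gu,\]
which is condition \eqref{eq:tr} for a transformation $\tau:Kp\,u\Rightarrow gu$.

By the universal property of $u$, the assignment $w\mapsto Kw\,u$ is a bijection between these two kinds of morphism. It sends $(1,\sigma)$ to $(u,\sigma u)$.
\end{proof}

Recall \cite{Ko95,KL97} that a 2-monad $(S,u,n)$ is \emph{KZ} if there is a modification $\delta:Su\to uS$ with $\delta u=1$ and $n\delta=1$.

\begin{theorem}\label{th:KZ}
The adjunction $M\dashv K$ is a 2-adjunction, and $\mS$ is a KZ monad.
\end{theorem}

\begin{proof}
The functor $K(-)\,u_X:(\VCat)^\mT(MX,B)\to\TVCat(X,KB)$ is bijective on objects. It is fully faithful by Lemma \ref{lem:2cells} and Proposition \ref{prop:kan}. This is the first claim.

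We have $Su_X=KMu_X$ and $Su_X\,u_X=u_{SX}\,u_X$. So Proposition \ref{prop:kan} provides a unique $\delta_X:Su_X\Rightarrow u_{SX}$ with $\delta_Xu_X=1$. The transformation $K\varepsilon_{MX}\,\delta_X:K1_{MX}\Rightarrow1_{SX}$ restricts to the identity along $u_X$, so it is the identity, by the same proposition. Likewise, for $f:X\to Y$, the transformations $S^2f\,\delta_X$ and $\delta_Y\,Sf$ have domain $KM(u_Yf)$ and restrict to the identity, so they coincide.
\end{proof}

\section{Representable $(\mT,\V)$-categories: the monadicity theorem}

The pseudo-algebras for $\mS$ are the \emph{representable} $(\mT,\V)$-categories of \cite{CCH}. The theorem to be proved concerns the 2-category $(\TVCat)^\mS$ of strict algebras, with forgetful 2-functor $G$, and the comparison 2-functor $\wK B=(KB,K\varepsilon_B)$. It rests on the following consequence of Lemma \ref{lem:omega}.

\begin{lemma}\label{lem:retract}
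Let $s:X\to KB$ and $q:KB\to X$ be $(\mT,\V)$-functors with $qs=1$. Let $C$ be an algebra with $UC=A_eX$ for which $p=A_eq$ is a homomorphism $B\to C$. If $j=Kp\,s:X\to KC$ satisfies $jq=Kp$, then $j$ is invertible.
\end{lemma}

\begin{proof}
As $A_ej=A_e(qs)=1$, the functor $j$ is the identity on objects and $j\nu=\nu$. It suffices to invert the cell $j:a\to aeh$, where $X=(X,a)$. The nullary cell $\theta=q\omega\,Ts$ into $a$ lies over $(1,h)$, because $ph\,Ts=h\,T(ps)=h$ on objects. Put
\[k=e\theta*\nu\rho:aeh\longrightarrow a.\]
We have $j\theta=Kp\,\omega\,Ts=\omega\,T(ps)=\omega$ and $\nu\rho j=\nu p\rho s=q\nu\rho s$. Using Lemma \ref{lem:omega}(a), first in $KC$ and then in $KB$, we obtain
\begin{align*}
jk&=ej\theta*j\nu\rho=e\omega*\nu\rho=1,\\
kj&=e\theta*q\nu\rho s=q\,(e\omega*\nu\rho)\,s=qs=1.\qedhere
\end{align*}
\end{proof}

Let $(X,q)$ be an $\mS$-algebra. The fork
\[\xymatrix@C=4em{KMSX\ar@<.6ex>[r]^-{KMq}\ar@<-.6ex>[r]_-{K\varepsilon_{MX}}&KMX\ar[r]^-{q}&X}\]
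is split by $u_X$ and $u_{SX}$. Since $A_eK=U$, its image under $A_e$ is a split coequalizer of $UMq$ and $U\varepsilon_{MX}$. The forgetful functor from the algebras of any monad creates such coequalizers \cite[VI.7]{Mac98}. Hence $A_eX$ has a unique algebra structure for which $p=A_eq$ is a homomorphism
\[p:MX\longrightarrow\wA(X,q),\]
and $p\,Mq=p\,\varepsilon_{MX}$. As $p\,A_eu_X=1$, this structure is $A_eq\circ h_{MX}\circ TA_eu_X$, which is 2-natural in $(X,q)$. Therefore $\wA$ is a 2-functor with $U\wA=A_eG$, and $p$ is 2-natural.

\begin{theorem}\label{th:rep}
The 2-functors $\wK$ and $\wA$ form an adjoint 2-equivalence
\[(\VCat)^\mT\simeq(\TVCat)^\mS.\]
\end{theorem}

\begin{proof}
Put $C=\wA(X,q)$, and let $j=Kp\,u_X:X\to KC$ be the transpose of $p$; it is 2-natural in $(X,q)$. We have
\[jq=Kp\,KMq\,u_{SX}=Kp\,K\varepsilon_{MX}\,u_{SX}=Kp.\]
By Lemma \ref{lem:retract} with $s=u_X$, the functor $j$ is invertible. It is a morphism of $\mS$-algebras $(X,q)\to\wK C$, because $K\varepsilon_C\,Sj=K(\varepsilon_C\,Mj)=Kp=jq$. So $j:1\cong\wK\wA$.

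For $(X,q)=\wK B$ we have $A_eq=U\varepsilon_B$. By uniqueness $C=B$ and $p=\varepsilon_B$, and then $j=1$. Since $U\wA\wK=U$ and $U$ is faithful on morphisms and 2-cells, $\wA\wK=1$. The triangle identities are $j\wK=1$, just seen, and $\wA j=1$, which follows from $A_ej=1$.
\end{proof}

In \cite{CCH}, $\wA$ is introduced as the comparison 2-functor of $A_eG$, and this agrees with our definition. Indeed, let $F\dashv U$ be the free algebra adjunction. By the theorem, $\wK F$ is left 2-adjoint to $U\wA=A_eG$, the induced monad is $U\wA\wK F=T$, and the comparison 2-functor is $\wA$. Any other left adjoint of $A_eG$ is canonically isomorphic to this one. This completes the proof of (I)--(III), and we return to the two motivating cases.

\subsection*{Ordered compact Hausdorff spaces}
Let $\V=2$, and let $\mT$ be the ultrafilter monad with the extension of Barr \cite{Ba70}. Then $(\mT,\V)$-categories are topological spaces, and algebras are compact Hausdorff spaces with a closed preorder (see \cite[Section 7]{CCH}). By Proposition \ref{prop:quantale} and Theorems \ref{th:KZ} and \ref{th:rep}, the latter are KZ-monadic over the former. No further property of ultrafilters is needed.

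\subsection*{Monoidal categories}
Let $\V=\Set$, and let $\mT$ be the free-monoid monad. Here $Tr$ takes the value $\prod_jr(x_j,y_j)$ on two lists of equal length, and is empty otherwise. Every $\kappa$ is invertible, by distributivity. Every $\hat\beta_r$ is invertible, because a list can be cut into blocks of prescribed lengths in at most one way. So (E) holds, and we recover Hermida's KZ-monadicity of strict monoidal categories over multicategories.

\end{document}
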